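# Unbiased interpolation grids of optimal size, with Monte Carlo errors for every PDF

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a format for fixed-order predictions that, like the grids of MATRIX HAWAII, can be convolved with arbitrary parton distribution functions (PDFs), but has no systematic interpolation error and is of provably optimal size. It is obtained by randomly rounding the coefficients in a hierarchical basis. For PDFs of smoothness $s$, $O(n)$ bits give an error $O(n^{-s})$ for all PDFs simultaneously. For any given PDF the root-mean-square error is $O(n^{-s-1/2})$ up to logarithms. These exponents do not depend on the number $m$ of convolutions, whereas present grids converge as $n^{-s/m}$ at a static scale. We prove that no format can improve the first rate or the exponent of the second. The Monte Carlo variance can be stored at the same order of cost. This provides statistical errors for every PDF and removes the reference PDF from the $r_{\rm cut}\to0$ extrapolation. All results are analytic, and no implementation is reported.

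## 1 Introduction

PDF determinations from LHC data must evaluate next-to-next-to-leading order (NNLO) predictions for a very large number of trial PDFs. Interpolation grids [1–3] make this possible by storing the outcome of one Monte Carlo (MC) integration in a PDF-independent form. NNLO grids exist for top-quark pairs, jets and the Drell–Yan process [4–6]. With MATRIX HAWAII, Devoto, Ježo, Kallweit and Schwan [7] made them available for all processes in MATRIX, and extended the extrapolation in the slicing parameter $r_{\rm cut}$ to grids. Most recently, Generet, Poncelet and Zhou [8] produced NNLO grids for two PDFs and a fragmentation function.

All these calculations interpolate on a product of one-dimensional node sets, and they share three limitations.

- *Interpolation errors.* These are systematic and are assessed by closure tests with selected PDF sets. Ref. [7] finds them to be below the per mille level and regards them as unavoidable.
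- *Size.* Each convolution multiplies the size of the array by the number of nodes, typically 50. Ref. [7] notes the large memory demand, and Ref. [8] reduces its grids by re-interpolating them on fewer nodes.
- *Statistical errors.* These are supplied only for a reference PDF [6, 7]. The weighted $r_{\rm cut}$ fit therefore retains a dependence on that PDF, which Ref. [7] checks numerically to be small.

We address all three with one construction. Its central property is that the size needed for a given accuracy grows no faster than that of a table of a single PDF, however many convolutions there are.

Several ingredients are known. Hierarchical bases and their truncation to sparse grids go back to Smolyak [9], and block-by-block estimates of the kind we use are standard in approximation theory [10]. Quantised hierarchical coefficients are used to compress simulation data [11]. Random sparsification and quantisation of matrices was studied by Achlioptas and McSherry [12], and in the $\infty\to1$ norm by Gittens and Tropp [13]. The gain of $n^{-1/2}$ from randomisation is familiar from quadrature [14], and lower bounds from disjoint bumps go back to Kolmogorov and Tikhomirov [15].

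Sparse grids alone would be biased and would lose powers of $\ln n$. We show that at a static scale every linear format loses such a power. What is new here, to our knowledge, is an unbiased format that avoids this loss by exploiting the product form of parton luminosities, together with its optimality and its use for MC errors.

Section 2 defines the format, and Section 3 states its accuracy and the matching lower bounds. Section 4 applies it to memory use, MC errors and the $r_{\rm cut}$ extrapolation. We conclude in Section 5. The proofs are given in Appendices A–D.

## 2 Rounded hierarchical grids

### 2.1 Representation of a prediction

We consider one bin at one perturbative order. The prediction is linear in each of $m$ inputs $\mathbf f=(f_1,\dots,f_m)$, with $m=2$ for proton collisions and $m=3$ if a hadron is identified. Powers of $\alpha_S$ are absorbed into $f_1$ or counted as a further input.

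As in Ref. [3], an input is divided by a fixed reweighting function and written in mapped coordinates $z\in[0,1]^d$. We have $d=1$ for a static scale or a FastKernel table [16], and $d=2$ for a dynamic scale. The input also carries one of $F$ discrete labels, which specify the flavour and the interval between heavy-quark thresholds.

Let $s_\mu>0$ be the smoothness along axis $\mu$, and put $q=\lceil s_\mu\rceil-1$. The $C^{s_\mu}$ norm of a function of one variable is the maximum of the sup norms of its derivatives of orders $0,\dots,q$ and of the Hölder constant, with exponent $s_\mu-q$, of the $q$-th derivative. We write $\|f\|$ for the supremum of these norms over all labels, all axes and all lines parallel to the axis. *Unit inputs* are those with $\|f_i\|\le1$, and bounds for other inputs follow by rescaling. We define

$$
\frac1s=\sum_{\mu=1}^d\frac1{s_\mu},\qquad \theta_\mu=\frac{s}{s_\mu}. \tag{1}
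$$

A table that resolves every unit input to accuracy $\varepsilon$ has of order $\varepsilon^{-1/s}$ entries.

Beyond leading order, large weights cancel between nearby points. To allow for this we fix $\gamma<s$ with $0\le\gamma\le\min_\mu\theta_\mu$ and set

$$
|f|_\gamma=\max\Big\{\sup|f|,\ \sup_{z\ne z'}\frac{|f(z)-f(z')|}{2\rho(z,z')^\gamma}\Big\},\qquad
\rho(z,z')=\max_\mu|z_\mu-z'_\mu|^{1/\theta_\mu}, \tag{2}
$$

where differences are taken at equal labels. A *prediction* is a finite sum of terms,

$$
\sigma(\mathbf f)=\sum_l w_l\prod_{i=1}^m\lambda_{l,i}(f_i),\qquad W=\sum_l|w_l|, \tag{3}
$$

with linear functionals that satisfy $|\lambda_{l,i}(f)|\le|f|_\gamma$. We call $W$ its total weight.

Every MC sample has this form with $\gamma=0$, the functionals being point evaluations. So does every existing grid. For $\gamma>0$ one may also use the difference quotients in Eq. (2). The weight of a plus distribution then acquires a factor $2\rho^\gamma$, which makes it integrable at its endpoint. The convergence rate will be

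$$
\beta=s-\gamma .
$$

### 2.2 The hierarchical basis

Fix a polynomial degree $p\ge1$ with $p+1\ge\max_\mu s_\mu$. At level $j=0,1,\dots$, divide axis $\mu$ into $2^{\lfloor j\theta_\mu\rfloor}$ equal cells. Each cell carries $p+1$ equidistant nodes, including its endpoints. Let $I_j$ be the corresponding continuous, piecewise polynomial product interpolation, and put $I_{-1}=0$. Counting labels, level $j$ has at most $D2^j$ nodes, where $D=F(p+1)^d$.

The levels are nested, so that

$$
f=\sum_{j\ge0}(I_j-I_{j-1})f=\sum_{j,\nu}c_{j\nu}(f)\,\varphi_{j\nu},\qquad
c_{j\nu}(f)=(f-I_{j-1}f)(z_{j\nu}). \tag{4}
$$

Here $z_{j\nu}$ are the nodes that are new at level $j$, and $\varphi_{j\nu}$ are their Lagrange functions. Appendix A shows that the series converges in $|\cdot|_\gamma$, and that for every functional allowed in Eq. (3)

$$
|c_{j\nu}(f)|\le C_0\,2^{-sj}\|f\|,\qquad \sum_\nu|\lambda(\varphi_{j\nu})|\le C_1\,2^{\gamma j}. \tag{5}
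$$

Throughout, $C$, $c$, $C_0$ and $C_1$ are positive constants that depend only on $m,d,s_\mu,\gamma,p$ and $F$. In particular, they do not depend on the process or the number of events.

The normalised coefficients $u_{j\nu}(f)=2^{sj}c_{j\nu}(f)/C_0$ lie in $[-1,1]$ for unit inputs. With $\mathbf j=(j_1,\dots,j_m)$ and $|\mathbf j|=\sum_i j_i$, the prediction is exactly

$$
\sigma(\mathbf f)=\sum_{\mathbf j,\boldsymbol\nu}a_{\mathbf j\boldsymbol\nu}\prod_i u_{j_i\nu_i}(f_i),\qquad
a_{\mathbf j\boldsymbol\nu}=C_0^m2^{-s|\mathbf j|}\sum_l w_l\prod_i\lambda_{l,i}(\varphi_{j_i\nu_i}). \tag{6}
$$

We call the entries with a given $\mathbf j$ a *block*. Let $M>0$ be any number such that, for all blocks,

$$
\sum_{\boldsymbol\nu}|a_{\mathbf j\boldsymbol\nu}|\le A_{\mathbf j}\equiv M\,2^{-\beta|\mathbf j|}. \tag{7}
$$

By Eq. (5), $M=(C_0C_1)^mW$ always qualifies. Cancellations between events can only reduce the smallest admissible $M$.

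### 2.3 Rounding

Choose a size parameter $n\ge2$. For each block define

$$
k=|\mathbf j|-\max_i j_i,\qquad n_k=\frac{n}{(1+k)^m},\qquad \Delta_{\mathbf j}=M\,n_k^{-\beta-1}. \tag{8}
$$

For real $y$, let the random integer $\mathcal R(y)$ equal $\lfloor y\rfloor+1$ with probability $y-\lfloor y\rfloor$, and $\lfloor y\rfloor$ otherwise. We replace every entry, independently, by

$$
\hat a_{\mathbf j\boldsymbol\nu}=\Delta_{\mathbf j}\,\mathcal R\big(a_{\mathbf j\boldsymbol\nu}/\Delta_{\mathbf j}\big). \tag{9}
$$

The *rounded grid* is the array of integers $\hat a/\Delta$, with a header that gives $M$, $n$ and the basis. It involves no PDF. Its convolution $\hat\sigma(\mathbf f)$ is Eq. (6) with $a$ replaced by $\hat a$.

## 3 Accuracy and size

### 3.1 Interpolation errors

Expectation values in this section refer to the rounding, with the MC sample held fixed. Suprema run over unit inputs.

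**Theorem 1.** *For every prediction and every $n\ge2$, the rounded grid has the following properties.*

(a) *Its expected number of non-zero entries is at most $Cn$. The array, including the positions of these entries, has a prefix code of expected length at most $Cn$ bits.*

(b) *It is unbiased: $\mathbb E\,\hat\sigma(\mathbf f)=\sigma(\mathbf f)$ for all inputs of finite norm.*

(c) *Simultaneously for all unit inputs,*

$$
\mathbb E\,\sup_{\mathbf f}|\hat\sigma(\mathbf f)-\sigma(\mathbf f)|\le CM\,n^{-\beta}. \tag{10}
$$

(d) *For any fixed unit inputs,*

$$
\big(\mathbb E\,|\hat\sigma(\mathbf f)-\sigma(\mathbf f)|^2\big)^{1/2}\le CM\,n^{-\beta-1/2}(\ln n)^{m(\beta+1)}. \tag{11}
$$

The proof is given in Appendix B. By Markov's inequality, a single rounding satisfies the bounds in (a) and (c), with larger constants, with probability at least $1/2$. Each coefficient $c_{j\nu}(f)$ needs at most $(p+1)^d+1$ values of $f$, so a convolution takes $O(n)$ operations.

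Statement (b) puts the interpolation error on the same footing as the MC error. Statement (d) applies to PDFs chosen independently of the rounding, and (c) also covers PDFs that were fitted using the grid itself.

The reason why $m$ drops out of the exponents is the following. A block has of order $2^{|\mathbf j|}$ entries, but it is only ever contracted with a product of $m$ vectors. These have of order $2^{|\mathbf j|-k}$ components in total, so they cannot align with the independent rounding errors. This suppresses the worst-case error exponentially in $k$. The suppression pays for the coarser steps in Eq. (8), which make the total size summable.

### 3.2 Lower bounds and comparison with other formats

**Theorem 2.** *Consider predictions with $W\le1$.*

(a) *Suppose that a format, possibly randomised, stores each of them with a prefix code of expected length at most $b\ge1$ bits. The rule for convolving is arbitrary. Then for some prediction the expected supremum of the error is at least $c\,b^{-\beta}$. For some prediction and some fixed unit inputs, the root-mean-square error is at least $c\,b^{-\beta-1/2}$.*

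(b) *Let $d=1$ and $\gamma=0$. Suppose that a format stores $n\ge2$ real numbers given by a fixed linear map of the prediction. The rule for convolving is again arbitrary. Then for some prediction the supremum of the error is at least $c\,n^{-s}(\ln n)^{(m-1)s}$.*

The proof is given in Appendix C. Part (a) shows that Eq. (10) is optimal up to a constant and that Eq. (11) is optimal up to logarithms. It applies equally to event files and to neural-network surrogates.

Part (b) covers product grids, sparse grids, and Mellin or Chebyshev moments. For $m\ge2$, none of them reaches with $n$ exact real numbers the rate that the rounded grid reaches with $O(n)$ bits. We claim this separation only for $d=1$.

Product grids are worse by a power of $n$. With $N_\mu$ nodes along axis $\mu$, a unit input can hide a bump of height $cN_\mu^{-s_\mu}$ between two nodes, and an event at its centre is then mispredicted by that amount. Accuracy $\varepsilon$ thus requires $N_\mu\ge c\,\varepsilon^{-1/s_\mu}$. The table compares the resulting sizes for cubic interpolation, with $s_\mu=4$, $\gamma=0$ and $W=1$.

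| Setting | Product grid (array entries) | Rounded grid, all PDFs (bits) | Rounded grid, given PDF (bits, up to logarithms) |
|---|---|---|---|
| Static scale, $m=2$ | $\varepsilon^{-1/2}$ | $\varepsilon^{-1/4}$ | $\varepsilon^{-2/9}$ |
| Static scale, $m=3$ | $\varepsilon^{-3/4}$ | $\varepsilon^{-1/4}$ | $\varepsilon^{-2/9}$ |
| Common dynamic scale, $m=2$ | $\varepsilon^{-3/4}$ | $\varepsilon^{-1/2}$ | $\varepsilon^{-2/5}$ |
| Common dynamic scale, $m=3$ | $\varepsilon^{-1}$ | $\varepsilon^{-1/2}$ | $\varepsilon^{-2/5}$ |

The redundancy of product grids is already present at the usual resolution. For $d=1$ and $p=3$, levels 0 to 4 add $4,3,6,12,24$ nodes, 49 in total. The product grid then has $2401$ entries per channel for $m=2$ and $117\,649$ for $m=3$. Only $529$ and $4249$ of them lie in blocks with $|\mathbf j|\le4$. For all the others, the bound (7) is no larger than for the leading blocks that the product grid omits.

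## 4 Applications of rounded grids

### 4.1 Filling in a single pass

The unrounded array need never be held in memory. Fix $M=(C_0C_1)^mW_0$ before the run, where $W_0$ is an upper bound on $W$, and fill the blocks as follows.

- If $2^{|\mathbf j|}\le n_k$, accumulate the block exactly and round it at the end.
- Otherwise, round the contribution of each term separately and add the resulting integers.

Appendix B.3 shows that Theorem 1 remains true, and that the expected number of entries ever written to is at most $Cn$. Parallel runs that use the same steps are merged by addition.

An implementation may stop at $|\mathbf j|\le J$. An event then touches $O(J^m)$ entries. By Eq. (7) this introduces a bias of at most $CMJ^{m-1}2^{-\beta J}$. The size bound does not depend on $J$, so this bias can be made arbitrarily small without enlarging the bound.

### 4.2 Monte Carlo errors for arbitrary PDFs

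Consider an MC run with $N\ge2$ independent phase-space points $e$. Let $X_{e,h}(\mathbf f)$ be the contribution of point $e$, including its counter-events and the factor $1/N$, to the result $\sigma_h=\sum_eX_{e,h}$. The index $h$ may label cut values or bins. The usual estimate of the covariance is

$$
\mathcal C_{hh'}(\mathbf f)=\frac N{N-1}\Big[\sum_eX_{e,h}(\mathbf f)X_{e,h'}(\mathbf f)-\frac{\sigma_h(\mathbf f)\sigma_{h'}(\mathbf f)}N\Big], \tag{12}
$$

and the covariances of independent runs add. Let $W_e$ bound the total weight of $X_{e,h}$ for all $h$.

**Corollary 3.** *Each $\mathcal C_{hh'}$ has an unbiased rounded grid of expected size at most $Cn$ bits. The expected supremum of its error over unit inputs is at most $Cn^{-\beta}\sum_eW_e^2$.*

*Proof.* The product of two terms of Eq. (3) is a term with $2m$ inputs, whose weight is the product of the two weights. Hence Eq. (12) is a prediction with $2m$ inputs, evaluated at $(\mathbf f,\mathbf f)$. By the Cauchy–Schwarz inequality its total weight is at most

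$$
2\Big[\sum_eW_e^2+\frac1N\Big(\sum_eW_e\Big)^2\Big]\le4\sum_eW_e^2 .
$$

Now apply Theorem 1 with $2m$ in place of $m$. ∎

The variance therefore has the same storage exponent as the cross section, with all correlations between events and counter-events included. The familiar alternative of keeping $R$ independent grids multiplies the size by $R$ and converges only as $R^{-1/2}$. The bound in Corollary 3 is absolute. The relative accuracy is poorer for PDFs whose variance lies far below $\sum_eW_e^2$.

### 4.3 The $r_{\rm cut}$ extrapolation without a reference PDF

In Ref. [7] the extrapolated grid is a linear combination of grids at cut values $r_h$. The coefficients come from a quadratic least-squares fit, weighted with the variances of the reference PDF. Any such combination is again a prediction, so Theorem 1 applies to the extrapolated result. Corollary 3 gives its MC error for every PDF, including the correlations between cut values.

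The reference PDF can now also be removed from the fit. Fix the cut values, and let $X$ be the design matrix, with rows $(1,r_h,r_h^2)$ and full column rank. Any other linear ansatz may be used instead. For data $y_h$ and variances $v_h>0$, let $B(y,v)$ be the fitted intercept and $\chi^2$ the minimal weighted sum of squares. The nominal error $\Delta_{\rm fit}$ of the intercept is defined by

$$
\Delta_{\rm fit}^2=\big[(X^{\mathsf T}\mathrm{diag}(v)^{-1}X)^{-1}\big]_{11}.
$$

**Proposition 4.** *Suppose that $|\hat v_h/v_h-1|\le\delta<1$ for all $h$, and put $\zeta^2=\sum_h(\hat y_h-y_h)^2/v_h$. Then*

$$
|B(\hat y,\hat v)-B(y,v)|\le\Delta_{\rm fit}\,\frac{\delta\chi+(1+\delta)\zeta}{1-\delta}. \tag{13}
$$

This perturbation bound is of a classical type [17], and Appendix D gives a direct proof.

Take $y_h=\sigma_h(\mathbf f)$ and $v_h=\mathcal C_{hh}(\mathbf f)$. Then $B(y,v)$ is the result of the fit had the run used $\mathbf f$ on the same phase-space points. Take $\hat y$ and $\hat v$ from the rounded grids. By Eq. (10) and Corollary 3, $\delta$ and $\zeta$ are $O(n^{-\beta})$ in probability, uniformly over all unit inputs whose variances exceed a fixed positive number. Repeating the small fit at convolution time thus reproduces the PDF's own extrapolation at this rate. The reference PDF then affects only the sampling of phase space.

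Eq. (13) also bounds the residual PDF dependence in Ref. [7]. Suppose that the ratios of the reference variances to those for $\mathbf f$ differ between cut values by at most a factor $\Gamma$. A common rescaling of the variances leaves the fit unchanged, so we can take $\delta=(\Gamma-1)/(\Gamma+1)$ and $\zeta=0$. This gives

$$
|B(y,v^{\rm ref})-B(y,v)|\le\tfrac12(\Gamma-1)\,\chi\,\Delta_{\rm fit}. \tag{14}
$$

The right-hand side can be evaluated from the grids for any PDF, without a new MC run.

## 5 Conclusions

Random rounding in a hierarchical basis gives interpolation grids that are unbiased and have an error bound valid for all PDFs of a given smoothness. Their size for a given uniform accuracy is optimal up to a constant, and its exponent is the same for any number of convolutions. The same property allows the MC covariance to be stored. Together, these results remove the systematic interpolation error, the per-convolution growth of the size exponent and the reference PDF in the extrapolation of Ref. [7].

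The results have limits. The constants grow with $m$ and have not been optimised, so the saving at present accuracy must be established by an implementation. Optimality refers to the worst case over predictions and over inputs of finite smoothness, which is the setting of fixed-order local interpolation. Analytic inputs admit faster spectral methods [18]. For $d=2$ the lower bound does not assume that the inputs obey an evolution equation. Finally, we reproduce the $r_{\rm cut}$ fit for every PDF, but do not reduce the systematic error of its ansatz.

## Appendix A: Estimates for the hierarchical basis

Let $\Lambda$ be the Lebesgue constant of $p+1$ equidistant nodes. Interpolation on a cell reproduces the Taylor polynomial of degree $\lceil s_\mu\rceil-1\le p$. Its error on a cell of length $\ell$ along axis $\mu$ is therefore at most $(1+\Lambda)\ell^{s_\mu}\|f\|$. Interpolating one axis after another gives

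$$
\sup|f-I_jf|\le C\sum_\mu2^{-s_\mu\lfloor j\theta_\mu\rfloor}\|f\|\le C\,2^{-sj}\|f\| .
$$

Together with $|c_{0\nu}(f)|\le\|f\|$, this proves the first estimate in Eq. (5).

Now let $g=\sum_\nu\epsilon_\nu\varphi_{j\nu}$ with $|\epsilon_\nu|\le1$. Then $|g|\le\Lambda^d$. Moreover, $g$ is continuous and piecewise polynomial, so it is Lipschitz along axis $\mu$ with constant $C2^{j\theta_\mu}$. Since $|z_\mu-z_\mu'|\le\rho^{\theta_\mu}$ and $\gamma\le\theta_\mu$,

$$
|g(z)-g(z')|\le C\sum_\mu\min\{1,(2^j\rho)^{\theta_\mu}\}\le C\,(2^j\rho)^\gamma .
$$

Hence $|g|_\gamma\le C_12^{\gamma j}$. Choosing $\epsilon_\nu=\operatorname{sgn}\lambda(\varphi_{j\nu})$ proves the second estimate.

It follows that the $j$-th term of Eq. (4) has $|\cdot|_\gamma$ norm at most $C_0C_12^{-\beta j}\|f\|$. The series thus converges in that norm, and its limit is $f$. This justifies Eq. (6), which converges absolutely.

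## Appendix B: Size and errors of a rounded grid

### B.1 A single block

The integer $\mathcal R(y)$ never has the sign opposite to that of $y$. Directly from its definition,

$$
\mathbb E\,\mathcal R(y)=y,\qquad \mathbb E|\mathcal R(y)|=|y|,\qquad \operatorname{Var}\mathcal R(y)\le\min\{1,|y|\}. \tag{B.1}
$$

Put $t=2^{|\mathbf j|}/n_k$. The block has at most $K_{\mathbf j}=D^m2^{|\mathbf j|}=D^mn_kt$ entries, and $A_{\mathbf j}=Mn_k^{-\beta}t^{-\beta}$. Let $\xi_{\boldsymbol\nu}=\hat a_{\mathbf j\boldsymbol\nu}-a_{\mathbf j\boldsymbol\nu}$, and let $V_{\mathbf j}=\sum_{\boldsymbol\nu}\mathbb E\,\xi_{\boldsymbol\nu}^2$. Eqs. (7) and (B.1) give

$$
\mathbb E\sum_{\boldsymbol\nu}\frac{|\hat a_{\mathbf j\boldsymbol\nu}|}{\Delta_{\mathbf j}}\le\frac{A_{\mathbf j}}{\Delta_{\mathbf j}}=n_kt^{-\beta}, \tag{B.2}
$$

$$
V_{\mathbf j}\le\min\{K_{\mathbf j}\Delta_{\mathbf j}^2,\ \Delta_{\mathbf j}A_{\mathbf j}\}\le D^mM^2n_k^{-2\beta-1}\min\{t,t^{-\beta}\}. \tag{B.3}
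$$

*Number of entries.* By Eq. (B.2), the expected number of non-zero entries is at most

$$
D^mn_k\min\{t,t^{-\beta}\}. \tag{B.4}
$$

*Code length.* Put $\tau=t^{-\beta-1}$. On the integers $y$ define the probability distribution

$$
P_{\mathbf j}(y)=\frac1{1+2\tau}\Big(\frac\tau{1+\tau}\Big)^{|y|}.
$$

By Eq. (B.2), the expected sum of $-\ln P_{\mathbf j}$ over the stored integers of the block is at most

$$
D^mn_k\,t\,\big[\ln(1+2\tau)+\tau\ln(1+1/\tau)\big].
$$

For each $\kappa\in(0,1)$ the bracket is bounded by a constant times $\tau^\kappa$, for all $\tau>0$. Taking $\kappa=1/(2+2\beta)$ and $\kappa=(1+\beta/2)/(1+\beta)$ bounds the expression by

$$
Cn_k\min\{t^{1/2},t^{-\beta/2}\}. \tag{B.5}
$$

*Worst-case error.* Define

$$
U_{\mathbf j}=\mathbb E\max_{u}\Big|\sum_{\boldsymbol\nu}\xi_{\boldsymbol\nu}\prod_iu^{(i)}_{\nu_i}\Big|,
$$

where the components of the $m$ vectors $u^{(i)}$ range over $[-1,1]$. The triangle inequality gives $U_{\mathbf j}\le2A_{\mathbf j}$.

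For a second bound, note that the expression inside the modulus is linear in each vector. The maximum is therefore attained at sign vectors, and the modulus can be dropped. The number $S$ of sign choices satisfies

$$
\log_2S\le\sum_iD2^{j_i}\le mD\,2^{|\mathbf j|-k}.
$$

Let $\xi'$ be an independent copy of $\xi$. Since $\mathbb E\,\xi'=0$, replacing $\xi$ by $\xi-\xi'$ can only increase the expectation. The differences are independent and symmetric, so they may be multiplied by independent random signs $\epsilon_{\boldsymbol\nu}$ without changing their distribution.

We now use the standard maximal inequality [19]: for $S$ vectors $g$ of Euclidean norm at most $G$,

$$
\mathbb E_\epsilon\max_g\,\epsilon\cdot g\le G\sqrt{2\ln S}.
$$

Applying it at fixed $\xi,\xi'$, and then Jensen's inequality, gives $U_{\mathbf j}\le2\sqrt{V_{\mathbf j}\ln S}$. With $2^{|\mathbf j|-k}=2^{-k}n_kt$ and Eq. (B.3), the two bounds read

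$$
U_{\mathbf j}\le CMn_k^{-\beta}\,t^{-\beta},\qquad
U_{\mathbf j}\le CMn_k^{-\beta}\,2^{-k/2}\min\{t,t^{(1-\beta)/2}\}.
$$

For $t\le1$ we use the second. For $t>1$ we take their geometric mean, with exponent $\eta=\beta/(1+\beta)$ on the second. In both cases

$$
U_{\mathbf j}\le CMn^{-\beta}(1+k)^{m\beta}\,2^{-\eta k/2}\min\{t,t^{-\beta/2}\}. \tag{B.6}
$$

### B.2 Summing over blocks

At most $m(1+k)^{m-2}$ blocks have given values of $|\mathbf j|$ and $k$. Indeed, there are $m$ choices for the position of a largest component, and the other $m-1$ components sum to $k$. At fixed $k$, the values of $t$ lie in a geometric progression with ratio 2. For fixed exponents $\omega,\omega'>0$ and any $g\ge0$, we therefore have

$$
\sum_{\mathbf j}g(k)\min\{t^{\omega},t^{-\omega'}\}\le C\sum_{k\ge0}(1+k)^{m-2}g(k). \tag{B.7}
$$

*Statement (a).* Eqs. (B.4) and (B.5) each sum to at most $Cn\sum_k(1+k)^{-2}\le Cn$. In particular, the array is almost surely finitely supported. Let $P$ be the product of the distributions $P_{\mathbf j}$ over all entries. Its values on finitely supported arrays sum to at most one. By Kraft's inequality [20] there is a prefix code with lengths $\lceil-\log_2P\rceil$, and its expected length is at most $Cn$.

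*Statement (b).* We have $\mathbb E\sum|\hat a|\le\sum_{\mathbf j}A_{\mathbf j}<\infty$, and the coefficients $u$ are bounded. The expectation can thus be taken entry by entry, using Eq. (B.1).

*Statement (c).* The left-hand side of Eq. (10) is at most $\sum_{\mathbf j}U_{\mathbf j}$. By Eqs. (B.6) and (B.7), this is at most

$$
CMn^{-\beta}\sum_k(1+k)^{m\beta+m-2}\,2^{-\eta k/2}\le CMn^{-\beta}.
$$

*Statement (d).* By independence, the variance is at most $\sum_{\mathbf j}V_{\mathbf j}$. Put $L=\log_2n$. For $k\le L$ we use Eqs. (B.3) and (B.7). For $k>L$ we have $t\ge2^{k-L}$, so the sum of $t^{-\beta}$ along the progression is at most $C2^{-\beta(k-L)}$. Hence

$$
\sum_{\mathbf j}V_{\mathbf j}\le CM^2n^{-2\beta-1}\sum_{k\ge0}(1+k)^{2m(\beta+1)-2}\min\{1,2^{-\beta(k-L)}\}
\le CM^2n^{-2\beta-1}(1+L)^{2m(\beta+1)-1}.
$$

This implies Eq. (11) and completes the proof of Theorem 1. ∎

### B.3 Rounding during the run

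Blocks with $t\le1$ are treated as before. By Eq. (B.7) they contain at most $Cn$ entries in total.

In a block with $t>1$, let $a^{(l)}_{\mathbf j\boldsymbol\nu}$ be the contribution of term $l$. Eq. (5) and $W\le W_0$ give

$$
\sum_{l,\boldsymbol\nu}|a^{(l)}_{\mathbf j\boldsymbol\nu}|\le A_{\mathbf j}.
$$

Apply Eq. (B.1) to each contribution. The errors of different entries are still independent and centred, Eq. (B.2) still holds, and $V_{\mathbf j}\le\Delta_{\mathbf j}A_{\mathbf j}$. These are the only properties used above for $t>1$. The expected number of non-zero increments is at most $n_kt^{-\beta}$, which sums to at most $Cn$ over these blocks.

## Appendix C: Lower bounds

### C.1 Arbitrary formats

Take $j=\lceil\log_2(3b)\rceil+d$. The number $H$ of cells at level $j$, for one label, satisfies $3b\le H\le2^j\le Cb$.

Fix a smooth bump that is supported inside the unit cube and equals one at its centre. Let $\psi_q$ be its rescaled copy on cell $q$. For $u\in\{\pm1\}^H$ and a small enough constant $c$, the function

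$$
f_u=c\,2^{-sj}\sum_qu_q\psi_q
$$

is a unit input, because $s_\mu\lfloor j\theta_\mu\rfloor\le sj$.

Let $\lambda_q$ be the signed difference quotient of Eq. (2) between the centre and a corner of cell $q$. For these two points $\rho\le2^{-j}$. Hence $\lambda_q(f_u)=g\,u_q$, where $g\ge c\,2^{-\beta j}\ge c\,b^{-\beta}$ does not depend on $q$.

For $v\in\{\pm1\}^H$ and a fixed point $z_0$, define

$$
\sigma_v(\mathbf f)=\frac1H\sum_qv_q\,\lambda_q(f_1)\prod_{i\ge2}f_i(z_0).
$$

This prediction has $W=1$. For $f_1=f_u$ and $f_2=\dots=f_m=1$, its value is $g\,(v\cdot u)/H$.

Choose $v$ uniformly at random. Let $Z$ consist of the stored code word and any random numbers available to the convolution routine, the latter being independent of $v$. Put $\bar v_q=\mathbb E[v_q|Z]$.

We use three standard facts about the mutual information $I$ [20]:

1. The entropy of a prefix code word is at most its expected length, so $I(v;Z)\le b\ln2$.
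2. The $v_q$ are independent, so $\sum_qI(v_q;Z)\le I(v;Z)$.
3. Pinsker's inequality gives $I(v_q;Z)\ge\mathbb E\,\bar v_q^2/2$.

Together they yield

$$
\sum_q\mathbb E\,(1-\bar v_q^2)\ge H-2b\ln2\ge H/2. \tag{C.1}
$$

For the uniform bound, let $v'$ be a conditionally independent copy of $v$ given $Z$. The largest difference between $\sigma_v$ and $\sigma_{v'}$ on the inputs above is $g\|v-v'\|_1/H$. Since $\mathbb E|v_q-v_q'|=\mathbb E(1-\bar v_q^2)$, its expectation is at least $g/2$. Both predictions are approximated by the same function of $Z$, and $(v',Z)$ is distributed as $(v,Z)$. By the triangle inequality, the expected supremum of the error is at least $g/4$. This holds on average over $v$, and hence for some $v$.

For fixed inputs, choose $u$ uniformly and independently. The mean square error of any function of $(Z,u)$ is at least

$$
\frac{g^2}{H^2}\,\mathbb E\operatorname{Var}(v\cdot u\,|\,Z,u)=\frac{g^2}{H^2}\sum_q\mathbb E\,(1-\bar v_q^2)\ge\frac{g^2}{2H},
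$$

where the cross terms vanish in the average over $u$. Some pair $(v,u)$ therefore has root-mean-square error at least $c\,b^{-\beta-1/2}$. This proves Theorem 2(a). ∎

Since the $\lambda_q$ annihilate constants, the same proof works with the positive inputs $(2+f_u)/3$.

### C.2 Linear formats

We adapt the classical hyperbolic-cross argument [10]. Let $\mathcal P$ be the set of $m$-tuples $\mathbf q$ of positive integers with $\prod_iq_i\le R$. For $R\ge2$ it has at least $cR(\ln R)^{m-1}$ elements. We can thus choose $R\le Cn/(\ln n)^{m-1}$ such that $|\mathcal P|\ge2n$.

Take an integer $H>R$ and the points $z_l=(l-\tfrac12)/H$, for $l=1,\dots,H$. The functions $e_q(z)=\sqrt2\cos\pi qz$ with $1\le q<H$ are orthonormal with respect to the average over these points. For $v\in\mathbb R^{\mathcal P}$, define

$$
\sigma_v(\mathbf f)=H^{-m}\sum_{l_1,\dots,l_m}\Big[\sum_{\mathbf q\in\mathcal P}v_{\mathbf q}\prod_ie_{q_i}(z_{l_i})\Big]\prod_if_i(z_{l_i}).
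$$

By the Cauchy–Schwarz inequality, its total weight is at most $\|v\|_2$.

The stored numbers vanish for all $v$ in a subspace of dimension at least $|\mathcal P|/2$. The orthogonal projector onto this subspace has a diagonal element of at least $1/2$. The subspace therefore contains a unit vector with $v_{\mathbf q}\ge2^{-1/2}$ for some $\mathbf q$.

The unit inputs $f_i=c\,q_i^{-s}e_{q_i}$ then give $\sigma_v(\mathbf f)\ge cR^{-s}$. The predictions $\sigma_v$ and $-\sigma_v$ are stored identically, so one of them is mispredicted by at least this amount. This proves Theorem 2(b). ∎

## Appendix D: Stability of the weighted fit

Write $\mathrm{diag}(v)^{-1/2}X=QT$, where $Q$ has orthonormal columns and $T$ is invertible. The first row of $T^{-1}$ has norm $\Delta_{\rm fit}$.

Let $\mathbf b$ be the parameters fitted to $(y,v)$, and let $\mathbf r=\mathrm{diag}(v)^{-1/2}(y-X\mathbf b)$ be the normalised residual. Then $Q^{\mathsf T}\mathbf r=0$ and $\|\mathbf r\|=\chi$. The vector $\mathbf e=\mathrm{diag}(v)^{-1/2}(\hat y-y)$ has norm $\zeta$.

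A common factor in the weights does not affect the fit. We may therefore describe the second fit by the relative weights

$$
G=(1-\delta^2)\,\mathrm{diag}(v_h/\hat v_h),
$$

whose entries lie in $[1-\delta,1+\delta]$. Its normal equations give

$$
\hat{\mathbf b}-\mathbf b=T^{-1}(Q^{\mathsf T}GQ)^{-1}Q^{\mathsf T}\big[(G-1)\mathbf r+G\mathbf e\big].
$$

In operator norm, $\|G-1\|\le\delta$, $\|G\|\le1+\delta$ and $\|(Q^{\mathsf T}GQ)^{-1}\|\le(1-\delta)^{-1}$. Taking the first component proves Eq. (13). ∎
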